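\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\esp}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\setE}{\mathsf{E}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bTheta}{\boldsymbol{\Theta}}
\newcommand{\bzero}{\boldsymbol{0}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Recovering the tail measure from one test set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Planini\'c and Soulier expressed the tail measure of a stationary regularly varying time series
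  through the spectral tail process restricted to have its first maximum at time zero. We give a
  simpler proof of their theorem. The two sides of the formula transform in the same way under
  shifts and dilations, so it is enough to compare them on a set which meets every non-zero
  orbit. For a suitable such set, the formula reduces to the definition of the spectral tail
  process.
\end{abstract}

\section{Introduction}

Consider a stationary $\Rset^d$-valued time series $\{\bX_j,j\in\Zset\}$ and fix a norm $|\cdot|$ on
$\Rset^d$. Suppose that the series is regularly varying with index $\alpha>0$: for every window
$[s,t]$, as $u\to\infty$,
\begin{align}
  \label{eq:rv}
  \frac{\pr(u^{-1}(\bX_s,\dots,\bX_t)\in\cdot)}{\pr(|\bX_0|>u)} \longrightarrow \nu_{s,t}
\end{align}
vaguely away from the origin, where $\nu_{s,t}$ is non-zero and homogeneous with index $-\alpha$.

Two objects on $\setE=(\Rset^d)^\Zset$ summarize these limits. The tail process $\bY$ of Basrak and
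Segers \cite{BS} is the limit, in finite dimensional distributions, of $u^{-1}\bX$ given
$|\bX_0|>u$; its normalized version $\bTheta=\bY/|\bY_0|$ is the spectral tail process. The tail
measure $\nu$ of Owada and Samorodnitsky \cite{OS} (see also \cite{SZM}) is characterized by having
no mass at $\bzero$ and projecting onto $\nu_{s,t}$, away from the origin, in every window. Write
$B$ for the backshift, $(B\by)_j=\by_{j-1}$. Besides $\nu(\{\bzero\})=0$, we use only the following
three facts, valid for Borel sets $A\subset\setE$, $c>0$ and $k\in\Zset$:
\begin{align}
  \nu(cB^kA) & = c^{-\alpha}\nu(A) \; , \label{eq:invariance} \\
  \pr(\bY\in A) & = \nu(A\cap\{|\by_0|>1\}) \; , \label{eq:tail} \\
  \pr(\bY\in A) & = \int_1^\infty \pr(r\bTheta\in A)\,\alpha r^{-\alpha-1}\rmd r \; . \label{eq:pareto}
\end{align}
The last one says that $|\bY_0|$ is Pareto distributed and independent of $\bTheta$. These facts are
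the usual starting point of the subject, and the appendix derives them from the definitions.

By (\ref{eq:tail}), $\nu$ determines $\bTheta$. In the other direction, the main theorem of
Planini\'c and Soulier \cite[Theorem~3.1]{PS} gives an explicit formula for $\nu$ when $\bTheta$
almost surely has a first maximum. Their argument has four steps. A lemma on invariant null sets
discards the sequences with no first maximum. The remaining sequences are sorted by the position of
that maximum, and the polar decomposition of $\nu$ on $\{\by_0\ne0\}$ is applied. The time change
formula of \cite{BS} then gives a second representation, for processes which never vanish. Finally,
a moment identity shows that the first maximum is at time zero with positive probability.

Later work has extended the result considerably. Dombry, Hashorva and Soulier \cite{DHS} treat
general cones and Soulier \cite{So} treats continuous time; both identify their candidate for $\nu$
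by means of the time change formula. Planini\'c \cite{Pl} and Last \cite{La} use Palm theory, and
Hashorva \cite{Ha} uses shift-generated classes of random fields. For a book treatment, see
\cite[Chapter~5]{KS}.

In Section~\ref{sec:comparison} we record that two measures with the same symmetries which agree on
a set also agree on its translates and dilates. This principle is standard. It is the idea of
\cite[Lemma~2.3]{DHS}, where the test sets are the sets $\{|\by_h|>1\}$.

In Section~\ref{sec:recover} we prove the whole of \cite[Theorem~3.1]{PS}. What we add is the choice
of test set. On $\{|\by_0|>1\}$ all the terms of the formula may contribute, and the time change
formula is needed to add them up. We remove from this set the sequences whose first maximum is at a
non-zero time, and we keep those which have no first maximum. Only one term then survives, and the
set still meets every non-zero orbit. A single comparison thus takes the place of the null set
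lemma, the sorting and the polar decomposition on $\{\by_0\ne0\}$. Neither the time change formula
nor the moment identity is used. The proof in \cite{PS} is already short, and the gain lies in
removing the auxiliary results on which it depends. The theorem, and the idea of using the first
maximum as an origin of time, are due to the authors of \cite{PS}.

\paragraph{Notation} The space $\setE$ carries its product topology, and $\mu(H)$ is the integral of
$H$ with respect to a Borel measure $\mu$ on $\setE$. Two measures \emph{agree on} a Borel set $D$
if they give the same mass to every Borel subset of $D$. Results of \cite{PS} are numbered as in the
arXiv version.

\section{Comparing homogeneous measures}
\label{sec:comparison}

\begin{lemma}
  \label{lem:comparison}
  Let $G$ be a countable set of maps of the form $cB^k$, with $c>0$ and $k\in\Zset$, and let $\mu$
  be a Borel measure such that $\mu(cB^kA)=c^{-\alpha}\mu(A)$ for all $cB^k\in G$ and all Borel sets
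  $A$. If $\mu$ and $\nu$ agree on a Borel set $D$, then they agree on $\bigcup_{g\in G}gD$.
\end{lemma}

\begin{proof}
  For $g=cB^k\in G$ and a Borel set $A\subset D$, (\ref{eq:invariance}) gives
  $\mu(gA)=c^{-\alpha}\mu(A)=c^{-\alpha}\nu(A)=\nu(gA)$. Every Borel subset of $\bigcup_{g\in G}gD$
  is a countable disjoint union of such sets $gA$.
\end{proof}

\section{Recovering the tail measure}
\label{sec:recover}

For $\by\in\setE$ and $j\in\Zset$, set $I(\by)=j$ if
\begin{align*}
  \sup_{i<j}|\by_i| < |\by_j| \quad\text{and}\quad \sup_{i>j}|\by_i| \leq |\by_j| \; ,
\end{align*}
and set $I(\by)=\infty$ if there is no such $j$. This is the infargmax functional of \cite{PS},
whose two infinite values we do not need to distinguish. With the convention $\infty+k=\infty$, it
satisfies, for $c>0$ and $j,k\in\Zset$,
\begin{align}
  \label{eq:anchor}
  I(cB^k\by)=I(\by)+k \; , \qquad I(\by)=j \ \Longrightarrow\ \by_j\ne0 \; .
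\end{align}

\begin{theorem}[{\cite[Theorem~3.1]{PS}}]
  \label{theo:main}
  Suppose that $I(\bTheta)\in\Zset$ almost surely. Then $\pr(I(\bTheta)=0)>0$, and every measurable
  $H\geq0$ satisfies
  \begin{align}
    \label{eq:main}
    \nu(H) = \sum_{j\in\Zset}\int_0^\infty \esp[H(rB^j\bTheta)\ind{I(\bTheta)=0}]\,
    \alpha r^{-\alpha-1}\rmd r \; .
  \end{align}
  Furthermore, $\nu(\{\by_j=0\})=0$ for all $j$ if and only if $\pr(\bTheta_j=0)=0$ for all $j$, and
  in that case
  \begin{align}
    \label{eq:nonzero}
    \nu(H) = \int_0^\infty \esp[H(r\bTheta)]\,\alpha r^{-\alpha-1}\rmd r \; .
  \end{align}
\end{theorem}

\begin{proof}
  Let $\mu$ be the measure defined by the right hand side of (\ref{eq:main}). It has no mass at
  $\bzero$, and it satisfies (\ref{eq:invariance}), by the substitutions $r\to cr$ and $j\to j+k$.
  Put
  \begin{align*}
    D=\bigl\{\by\in\setE : |\by_0|>1, \ I(\by)\in\{0,\infty\}\bigr\} \; .
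  \end{align*}
  If $I(\bTheta)=0$, then $I(rB^j\bTheta)=j$, so $rB^j\bTheta\in D$ forces $j=0$ and then $r>1$.
  Hence, for a Borel set $A\subset D$,
  \begin{align}
    \mu(A) & = \int_1^\infty \pr(r\bTheta\in A,\ I(\bTheta)=0)\,\alpha r^{-\alpha-1}\rmd r \nonumber \\
           & = \pr(\bY\in A,\ I(\bY)=0) = \pr(\bY\in A) = \nu(A) \; . \label{eq:key}
  \end{align}
  The last three equalities use, in turn, (\ref{eq:pareto}), the hypothesis that $I(\bY)=I(\bTheta)$
  is almost surely finite, and (\ref{eq:tail}).

  The sets $n^{-1}B^jD$, $n\geq1$, $j\in\Zset$, cover $\setE\setminus\{\bzero\}$. Indeed, given
  $\by\ne\bzero$, take $j=I(\by)$ if this is finite, and any $j$ with $\by_j\ne0$ otherwise; then
  $nB^{-j}\by\in D$ for $n>1/|\by_j|$. Lemma~\ref{lem:comparison} gives $\mu=\nu$, which is
  (\ref{eq:main}). Since $\nu\ne0$, it follows that $\pr(I(\bTheta)=0)>0$.

  If almost surely no coordinate of $\bTheta$ vanishes, then (\ref{eq:main}) gives
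  $\nu(\{\by_j=0\})=0$ for all~$j$. Conversely,
  $\pr(\bTheta_j=0)=\pr(\bY_j=0)\leq\nu(\{\by_j=0\})$. Assume these conditions. The measure defined
  by the right hand side of (\ref{eq:nonzero}) is homogeneous with index $-\alpha$, and it agrees
  with $\nu$ on $\{|\by_0|>1\}$ by (\ref{eq:tail}) and (\ref{eq:pareto}). By
  Lemma~\ref{lem:comparison}, applied to the dilations $n^{-1}$, $n\geq1$, the two measures agree on
  $\{\by_0\ne0\}$. Both vanish on $\{\by_0=0\}$, so (\ref{eq:nonzero}) holds.
\end{proof}

\begin{remark}
  Only (\ref{eq:anchor}) was used about $I$. The proof therefore applies to every measurable
  functional with these two properties, that is, to scale invariant versions of the anchoring
  functions of \cite{BP}.
\end{remark}

\begin{remark}
  The hypothesis is needed only for the part of $D$ where $I=\infty$. Without it, (\ref{eq:key})
  still holds for $A\subset D\cap\{I=0\}$, and Lemma~\ref{lem:comparison} shows that $\mu$ is the
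  restriction of $\nu$ to $\{I\in\Zset\}$. Since $\pr(I(\bTheta)=\infty)\leq\nu(\{I=\infty\})$, the
  hypothesis is also necessary for~(\ref{eq:main}).
\end{remark}

The theorem has a well known consequence, due to Dombry and Kabluchko \cite{DK} for max-stable
processes and to Jan{\ss}en \cite{Ja} for spectral tail processes. We follow
\cite[Corollary~3.3]{PS}, to show that the null set lemma is not needed here either.

\begin{corollary}
  If one of the events $\{I(\bTheta)\in\Zset\}$, $\{\lim_{|j|\to\infty}|\bTheta_j|=0\}$ and
  $\{\sum_{j\in\Zset}|\bTheta_j|^\alpha<\infty\}$ has probability one, then all three do.
\end{corollary}

\begin{proof}
  The third event is contained in the second, and the second in the first because $|\bTheta_0|=1$.
  If the first has probability one, then (\ref{eq:main}) with $H(\by)=\ind{|\by_0|>1}$ reads
  \begin{align*}
    1=\esp\Bigl[\ind{I(\bTheta)=0}\sum_{j\in\Zset}|\bTheta_j|^\alpha\Bigr] \; .
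  \end{align*}
  So the set $A=\{\by:\sum_j|\by_j|^\alpha=\infty\}$ satisfies $\pr(\bTheta\in A,\ I(\bTheta)=0)=0$.
  As $A$ is invariant under shifts and dilations, (\ref{eq:main}) gives $\nu(A)=0$, and therefore
  $\pr(\bTheta\in A)=\pr(\bY\in A)=0$.
\end{proof}

\appendix

\section{Proof of (\ref{eq:invariance}), (\ref{eq:tail}) and (\ref{eq:pareto})}

These verifications are standard; see \cite{BS,OS,DHS}. They are common to our proof and to the one
in \cite{PS}.

The measure $A\mapsto c^\alpha\nu(cB^kA)$ has no mass at $\bzero$. Away from the origin, its
projection on the window $[s,t]$ is $c^\alpha\nu_{s+k,t+k}(c\,\cdot)$, which equals $\nu_{s,t}$ by
stationarity and homogeneity. These two properties characterize $\nu$, whence (\ref{eq:invariance}).

For $s\leq0\leq t$, homogeneity implies that $\nu_{s,t}(\{|\by_0|=1\})=0$. By (\ref{eq:rv}), the law
of $u^{-1}(\bX_s,\dots,\bX_t)$ given $|\bX_0|>u$ then converges to the restriction of $\nu_{s,t}$ to
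$\{|\by_0|>1\}$. The two sides of (\ref{eq:tail}) are thus probability measures with the same finite
dimensional distributions, and they are equal.

Finally, for $x\geq1$ and a Borel set $A$, (\ref{eq:invariance}) and (\ref{eq:tail}) give
\begin{align*}
  \pr(|\bY_0|>x,\ \bTheta\in A)=\nu(\{|\by_0|>x,\ \by/|\by_0|\in A\})=x^{-\alpha}\pr(\bTheta\in A) \; .
\end{align*}
So $|\bY_0|$ is Pareto distributed and independent of $\bTheta$, which is (\ref{eq:pareto}).

\end{document}
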